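# An exact event-shape discriminant between supersymmetry and large extra dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct event-shape averages that separate slepton pair production from graviton emission in $e^+e^-\to\ell^+\ell^-+E_{\rm miss}$. For sleptons, a ratio $\Lambda$ of two such averages equals $4m_{\tilde\ell}^2/(m_{\tilde\ell}^2-m_\chi^2)^2$, whatever the production amplitude, beam spectrum and acceptance cuts. For large extra dimensions, $\Lambda$ is negative at small lepton separation, and the slepton relation fails in every open region of phase space. With a measured recoil, the same identity gives both masses in closed form, also at hadron colliders.

*Key words:* linear collider, supersymmetry, large extra dimensions, event shapes, sum rules.

## Introduction

Supersymmetry (SUSY) and the large extra dimensions of Arkani-Hamed, Dimopoulos and Dvali (ADD) [1] both address the hierarchy problem. Both predict lepton pairs with missing energy at a linear collider, at rates that can coincide. Konar and Roy [2] proposed to separate them by the maximum of the sphericity distribution, which lies at $S>0$ for sleptons and at $S=0$ for gravitons. Their evidence was numerical. They tested initial- and final-state radiation (ISR, FSR) on benchmark points, omitted beamstrahlung, and left QCD radiation at hadron colliders open.

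Sharper kinematic tools are now available. Endpoints and kinematic boundaries [3] remain valid bounds under cuts, but constrain only the edge of a distribution. Cusps [4] lie in the bulk, but radiation and cuts can displace them [5]. Matrix-element fits [6] require a production model.

The closest earlier results are exact statements that hold for any production mechanism:

- Matchev and Park [7] found a universal distribution for the variable $M_{CT\perp}$. Cuts distort it, so they fit only its endpoint.
- Kawabata, Shimizu, Sumino and Yokoya [8] found lepton-energy weights whose averages do not depend on the parent's velocity. The energy peak of [9] is related. Lepton cuts bias these averages, and the lost events are restored by simulation [10].

We remove the need for full acceptance. Transverse momentum conservation for the unseen sleptons implies a *local* identity for the observed leptons, so the weights can be confined to any accepted region. We then prove that ADD violates this identity.

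The main tool is the light-cone operator of Bargmann and Todorov [11]. The approach is in the spirit of John's range equations in integral geometry and of Stein's identities in statistics [12]. We know of no earlier use of it for decay kinematics. All results below are analytic.

## Comparison of the signals

The leptons are taken massless. They have momenta $\ell_i$, rapidities $y_i$, azimuths $\phi_i$ and transverse momenta $\mathbf p_i=p_i\mathbf n_i$, with $|\mathbf n_i|=1$. We write $q=\ell_1+\ell_2$ and $(\Delta y,\Delta\phi)=R(\cos\alpha,\sin\alpha)$. Brackets $\langle\cdot\rangle$ denote integration against the cross section.

The SUSY process is $\tilde\ell^+\tilde\ell^-\to\ell^+\ell^-\chi\chi$, with narrow sleptons of a common mass $m$, as in [2]. We use only the fact that sleptons are scalars. Given their four-velocities $u_1,u_2$ and the rest of the event, the leptons are independent and isotropic in the parent rest frames, with energy

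$$E_*=\frac{m^2-m_\chi^2}{2m}. \tag{1}$$

The distribution of $(u_1,u_2)$ is arbitrary. The pair has transverse momentum $\mathbf Q=m(\mathbf u_1+\mathbf u_2)_T$, which vanishes for collinear ISR and beamstrahlung.

The ADD process is $e^+e^-\to\ell^+\ell^-G_n$ at tree level, with $d\ge2$ extra dimensions [13, 14]. Let the colliding momenta $k_{1,2}$ be fractions $z_{1,2}$ of the beam momenta, distributed with a positive measure $dL$. Put $G=k_1+k_2-q$ and $M^2=G^2$. Summing over the graviton tower gives the density

$$F\propto M_S^{-d-2}\int \frac{dL(z_1,z_2)}{z_1z_2}\,(M^2)^{d/2-1}\,|\mathcal M|^2 \tag{2}$$

with respect to $\prod_i p_i\,dp_i\,dy_i\,d\phi_i$. The integral runs over future timelike $G$. We need two properties of $|\mathcal M|^2$.

The first concerns its poles. The graviton couples to a conserved tensor, so $|\mathcal M|^2\propto T^*_{\mu\nu}T^{\mu\nu}-\frac13|T^\mu_{\ \mu}|^2$ is a rational function whose denominators are propagators. The $Z$ is given a complex mass, so its denominators never vanish. The massless ones are

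$$q^2,\quad (k_1+k_2)^2,\quad (k_i-\ell_i)^2,\quad (k_i-G)^2,\quad (\ell_i+G)^2 .$$

Let $\mathcal R$ be the region where $p_i>0$, $|\Delta\phi|<\pi$, and the missing momentum at nominal beam energy is future timelike. In $\mathcal R$ only $q^2$ can vanish, even at $M=0$:

- We have $q_T\neq0$, so $(k_1+k_2)^2>0$.
- Since $p_i>0$, we have $(k_i-\ell_i)^2<0$.
- With $v^\pm=v^0\pm v^3$, we have $(k_{1,2}-G)^2=-q^\pm G^\mp-q_T^2<0$.
- If $(\ell_i+G)^2=0$, then $G$ is a non-negative multiple of $\ell_i$. This forces $|\Delta\phi|=\pi$.

The second property is collinear factorisation of $\gamma^*\to\ell^+\ell^-$ [15]. As $R\to0$, uniformly on compact sets that avoid the other poles,

$$|\mathcal M|^2=\frac{2e^2}{p_1p_2R^2}\left[\frac{p_1^2+p_2^2}{(p_1+p_2)^2}\,|\mathcal M_{\gamma G}|^2+H\right]+O(R^{-1}). \tag{3}$$

Here $\mathcal M_{\gamma G}$ is the amplitude for $e^+e^-\to\gamma G_n$, and $H$ is a combination of $\cos2\alpha$ and $\sin2\alpha$. The $\alpha$-averaged coefficient of $R^{-2}$ in $F$ is therefore

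$$f_0=\frac{p_1^2+p_2^2}{p_1p_2}\;g(p_1+p_2,y,\phi). \tag{4}$$

The function $g$ is the monophoton rate times a positive factor, so $g\ge0$ and $g\not\equiv0$.

For reference, the selection of [2] at $\sqrt s=500$ GeV is:

- $p_i>p_0=10$ GeV and $|y_i|<2.44$;
- $R>0.2$, and an opening angle between $5^\circ$ and $175^\circ$;
- $p_T^{\rm miss}>15$ GeV and $M_{\rm miss}>150$ GeV.

Our averages are linear in the cross section. Standard Model backgrounds are to be subtracted from each before a ratio is formed.

## Event shape variables

We first locate the slepton feature in the sphericity distribution, at fixed collision energy $\sqrt{\hat s}$ and without cuts. Let $\beta^2=1-4m^2/\hat s=1-\gamma^{-2}$. Let the leptons have energies $E_i$ and directions $\mathbf e_i$, and put $C=\mathbf e_1\cdot\mathbf e_2$ and $r=E_2/E_1$. Then

$$S=\tfrac34\left(1-\sqrt{1-v^2}\right),\qquad v=\frac{\sqrt{1-C^2}}{\cosh\ln r}.$$

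For a slepton axis $\mathbf k$ we have $E_*/E_{1,2}=\gamma(1\mp\beta\,\mathbf k\cdot\mathbf e_{1,2})$. Hence $\mathbf k$ lies on the circle $\beta\,\mathbf k\cdot(\mathbf e_1+r\mathbf e_2)=1-r$. This circle exists when

$$\cosh\ln r\le\frac{1+\beta^2C}{1-\beta^2}.$$

The density in $(C,r)$ is the mean of $(E_2/E_*)^3$ over the circle, divided by $4\gamma\beta r^2|\mathbf e_1+r\mathbf e_2|$. For $|C|<1$ it is positive and smooth up to the boundary.

The function $\sqrt{1-C^2}/(1+\beta^2C)$ has a nondegenerate maximum at $C=-\beta^2$. It follows that a level curve of $v$ lies wholly in the allowed region exactly when $v^2\ge(1-\beta^2)/(1+\beta^2)$. Just below this value the curve loses two arcs, whose lengths grow as a square root. So $d\sigma/dS$ rises with infinite slope into a cusp at

$$S_*=\frac34\left(1-\sqrt{\frac{2\beta^2}{1+\beta^2}}\right). \tag{5}$$

This is a cusp of the kind studied in [4]. For $m=245$ GeV at $\sqrt s=500$ GeV it lies at $0.54$, close to the near-threshold peak position $1/2$ quoted in [2], although its limit at threshold is $3/4$. We have not proved that the cusp is the global maximum, and nothing below depends on that.

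Equation (5) shows two weaknesses of this feature. It moves with $\hat s$, and for light sleptons $S_*\simeq3m^2/4\hat s$ approaches the ADD maximum at zero.

We now build variables that do not depend on $\hat s$. On functions of one lepton momentum define

$$\theta=\ell^\mu\frac{\partial}{\partial\ell^\mu},\qquad N=\theta+1,\qquad D^\mu=N\partial^\mu-\tfrac12\ell^\mu\Box,\qquad K^\mu=\tfrac12\ell^\mu N(N+1). \tag{6}$$

Here $D^\mu$ is the operator of [11]. It is well defined on the light cone, because at $\ell^2=0$

$$D^\mu(\ell^2f)=2\ell^\mu(\theta+2)f-\tfrac12\ell^\mu(8+4\theta)f=0 .$$

We may therefore extend functions off the cone as we please. Extending them as functions of $(\mathbf p,y)$ gives $\theta=p\,\partial_p$ and the transverse components

$$\mathbf D=\frac1{2p}\left[\mathbf n\,(\nabla^2-\theta^2)-2\,\mathbf t\,\theta\,\partial_\phi\right],\qquad \nabla^2=\partial_y^2+\partial_\phi^2,\qquad \mathbf t=\partial_\phi\mathbf n. \tag{7}$$

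A *weight* is a smooth transverse vector $\mathbf h(\ell_1,\ell_2)$ supported in the accepted region. With the operators acting on its Cartesian components, define

$$a=-(\mathbf D_1N_2^2+\mathbf D_2N_1^2)\cdot\mathbf h,\qquad b=(\mathbf K_1N_2^2+\mathbf K_2N_1^2)\cdot\mathbf h,\qquad \Lambda=\frac{\langle a\rangle}{\langle b\rangle}. \tag{8}$$

Both $a$ and $b$ vanish on rejected events, so the cuts do not change their averages. Neither contains a mass parameter.

One family of weights is especially useful. Let $W\ge0$ be a smooth function of the two lepton directions, supported inside the angular cuts. Put $x_i=p_0/p_i$, and let $\rho_i=(1-x_i)^2$ for $p_i>p_0$ and $\rho_i=0$ otherwise. Take

$$\mathbf h=\rho_1\rho_2\,W\,(\mathbf n_1+\mathbf n_2). \tag{9}$$

For $p>p_0$ we have

$$\theta\rho=2x(1-x),\quad \theta^2\rho=2x(2x-1),\quad N^2\rho=1+x^2,\quad N(N+1)\rho=2 .$$

With $c=\cos\Delta\phi$, Eqs. (7) and (8) then give, for $p_1,p_2>p_0$,

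$$b=(1+c)\,W\left[p_1(1+x_2^2)+p_2(1+x_1^2)\right]\ \ge0, \tag{10}$$

$$\begin{aligned}a=\frac{1+x_2^2}{2p_1}\Big\{&\left[1+x_1^2+2c\,x_1(2x_1-1)\right]W-4x_1(1-x_1)\sin(\phi_1-\phi_2)\,\partial_{\phi_1}W\\&-(1+c)(1-x_1)^2\,\nabla_1^2W\Big\}+(1\leftrightarrow2).\end{aligned} \tag{11}$$

This family is compatible with the selection of [2]. If $W$ is confined to $|\Delta\phi|<1.4$, the $p_T^{\rm miss}$ cut holds automatically. The $M_{\rm miss}$ cut removes no slepton event when $m_\chi>75$ GeV. Other cuts are handled by the general weights of Eq. (8).

## Results and discussion

**Lemma.** *Let $\langle\cdot\rangle_u$ be the average over an isotropic decay with lepton energy $E_*$ and parent four-velocity $u$. For every smooth $f$,*

$$\big\langle (E_*^2D^\mu+K^\mu)f\big\rangle_u=E_*\,u^\mu\,\langle N^2f\rangle_u. \tag{12}$$

*Proof.* Both sides are Lorentz covariant, so we work in the rest frame and extend $f$ independently of $\ell^0$. Write $\vec\ell=\omega\vec e$ with $|\vec e\,|=1$. Then

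$$D^0=\tfrac12\omega\Delta,\qquad \vec D=\tfrac12\vec\ell\,\Delta-\vec\partial\,\theta,\qquad \omega^2\Delta=\theta(\theta+1)+\Delta_{S^2}.$$

A bar will denote the average over $\vec e$. Integration by parts on the sphere gives

$$\overline{\Delta_{S^2}f}=0,\qquad \overline{\vec e\,\Delta_{S^2}f}=-2\,\overline{\vec ef},\qquad \overline{\vec\partial f}=\omega^{-1}(\theta+2)\,\overline{\vec ef}.$$

At $\omega=E_*$, the time component of the left side of (12) is

$$\tfrac12E_*\left[\theta(\theta+1)+(\theta+1)(\theta+2)\right]\bar f=E_*N^2\bar f .$$

The space components are

$$E_*\left[\tfrac12(\theta^2+\theta-2)-\theta(\theta+2)+\tfrac12(\theta+1)(\theta+2)\right]\overline{\vec ef}=0.\qquad\square$$

The lemma replaces the unobserved velocity by a differential operator on the observed momentum.

**Result I (sleptons).** *For any production mechanism and any weight,*

$$\langle b\rangle-E_*^2\langle a\rangle=\frac{E_*}{m}\,\big\langle\mathbf Q\cdot N_1^2N_2^2\,\mathbf h\big\rangle. \tag{13}$$

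*The weight may also depend on $\mathbf Q$. In particular, for arbitrary collinear ISR, beamstrahlung, beam polarisation and cuts,*

$$\Lambda_{\rm SUSY}=\frac1{E_*^2}>0 \tag{14}$$

*whenever $\langle b\rangle\ne0$. For the weights (9), $\langle b\rangle>0$ in every populated window.*

*Proof.* Fix $u_1,u_2$, so that the two decays are independent. Apply (12) to lepton 1 with $f=N_2^2h_j$, and to lepton 2 with $f=N_1^2h_j$. Add the two equations and sum over the transverse index $j$. This is (13) at fixed velocities. Integration over the velocities gives (13), and $\mathbf Q=0$ gives (14). Positivity of $\langle b\rangle$ follows from (10).

The function $\rho$ in (9) is $C^1$, with a bounded second derivative that jumps at $p_0$. The set $p=p_0$ has probability zero for every $u$. Smoothing $\rho$ and using dominated convergence therefore extends (13) to these weights. $\square$

As a check, drop the cuts and take $\mathbf h=\mathbf p_1+\mathbf p_2$. Then $a=4$, and (14) says that $\frac34(p_1^2+p_2^2)+2\,\mathbf p_1\cdot\mathbf p_2$ has mean $E_*^2$. This agrees with the elementary means $E_*^2(2+4u_T^2)/3$ of $p_i^2$ and $-E_*^2u_T^2$ of $\mathbf p_1\cdot\mathbf p_2$.

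**Result II (ADD has the opposite sign).** *In (9) take $W=w(y_1)w(y_2)\,\psi(R/\varepsilon)$. Here $w,\psi\ge0$ are smooth, nonzero and compactly supported, and $\psi$ vanishes near $0$. Suppose monophotons with $p_T>2p_0$ are produced where $w>0$. Then, for every $d\ge2$, every $M_S$ and every beam spectrum,*

$$\lim_{\varepsilon\to0}\varepsilon^2\Lambda_{\rm ADD}=-2\,\frac{\int\psi(t)\,t^{-3}dt}{\int\psi(t)\,t^{-1}dt}\;\frac{\int d\mu\,(1-x_1)^2(1+x_2^2)/p_1}{\int d\mu\;p_1(1+x_2^2)}<0, \tag{15}$$

*where $d\mu=w(y)^2f_0\,p_1p_2\,dp_1dp_2\,dy\,d\phi$ on $p_i>p_0$.*

*Proof.* Put $R=\varepsilon t$. Equations (10) and (11) give

$$\varepsilon^2a\to-w^2\,\nabla_t^2\psi\left[\frac{(1-x_1)^2(1+x_2^2)}{p_1}+(1\leftrightarrow2)\right],\qquad b\to2w^2\psi\left[p_1(1+x_2^2)+(1\leftrightarrow2)\right].$$

For small $\varepsilon$ the integration region, including $z_1$ and $z_2$, lies in a fixed compact set on which $q^2$ is the only denominator that can vanish. By (3), $\varepsilon^2|\mathcal M|^2$ is bounded on the support of $\psi$ and converges. Dominated convergence applies, and $H$ drops out of the $\alpha$ integral.

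The remaining $t$ integrals are

$$\int\frac{d^2t}{t^2}\,\nabla_t^2\psi=\int d^2t\,\frac{4\psi}{t^4}=8\pi\!\int\frac{\psi\,dt}{t^3},\qquad \int\frac{d^2t}{t^2}\,\psi=2\pi\!\int\frac{\psi\,dt}{t}.$$

Since $\mu$ is symmetric in $p_1$ and $p_2$, Eq. (15) follows. $\square$

A missing-mass cut only restricts $\mu$, and leaves the sign unchanged provided some monophotons pass it. The next result needs no small-angle limit.

Call a beam spectrum *regular* if its density is a finite sum of terms $\omega_1(1-z_1)\,\omega_2(1-z_2)\,\eta(z_1,z_2)$. Here $\eta$ is analytic on $(0,1]^2$, and each $\omega_i(t)$ is either $\delta(t)$ or $t^{\kappa_i-1}$ with $\kappa_i>0$. This class contains monochromatic beams, the usual power-law forms for ISR and beamstrahlung [16], and their convolutions.

**Result III (ADD fails in every window).** *Let the spectrum be regular, and let $U$ be any nonempty open subset of the physical dilepton phase space. For every $d\ge2$, every $M_S$ and every real $\lambda$, some weight supported in $U$ has $\langle a\rangle_{\rm ADD}\neq\lambda\langle b\rangle_{\rm ADD}$.*

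Thus no choice of masses, production amplitude or beam spectrum lets sleptons reproduce the ADD distribution on $U$. This holds even if $U$ contains no endpoint, peak or cusp.

*Proof.* We first show that $(q^2)^2F$ is real analytic on $\mathcal R$. Let $M_0$ be the missing mass at nominal beam energy. We have $M^2=G^+G^--q_T^2$ with $G^\pm=z_{1,2}\sqrt s-q^\pm$. Substitute

$$\sqrt s\,(1-z_1)=\frac{\xi M_0^2}{\sqrt s-q^-},\qquad \sqrt s\,(1-z_2)=\frac{\zeta(1-\xi)M_0^2}{G^+}.$$

The domain of (2) becomes the unit square in $(\xi,\zeta)$. On it $G^+>0$ and $M^2=M_0^2(1-\xi)(1-\zeta)$.

Each term in the integrand of $(q^2)^2F$ is now the fixed integrable factor

$$\xi^{\kappa_1-1}(1-\xi)^{\kappa_2+d/2-1}\,\zeta^{\kappa_2-1}(1-\zeta)^{d/2-1}$$

times a function jointly analytic in $(\xi,\zeta,\ell_1,\ell_2)$, up to the boundary of the square. The integral is therefore analytic. A delta function simply sets $\xi$ or $\zeta$ to zero and removes that integration.

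Next, $\mathcal R$ is connected. The set $p_i>0$, $|\Delta\phi|<\pi$ is connected, and any path in it enters $\mathcal R$ when both momenta are scaled down enough. Such scaling never takes a point out of $\mathcal R$. Removing the locus $R=0$, which has codimension two, leaves a connected set $\mathcal R'$. This set is dense in the physical phase space.

Suppose now that $\langle a-\lambda b\rangle=0$ for all weights in $U$. Integration by parts gives a linear differential equation for $F$ on $U\cap\mathcal R'$, with analytic coefficients. By analyticity the equation holds throughout $\mathcal R'$.

We examine it as $R\to0$. The expansion of $F$ may be differentiated termwise, because $(q^2)^2F$ is analytic at $R=0$. The most singular terms, of order $R^{-4}$, come only from the operators $\nabla_i^2$ in (7). In particular they do not involve $\lambda$. We have

$$N^\dagger=-N,\qquad \nabla^2R^{-2}=4R^{-4},\qquad \nabla^2(R^{-2}e^{\pm2i\alpha})=0 .$$

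The vanishing of the $R^{-4}$ term therefore requires

$$\left(\frac{N_2^2}{p_1}+\frac{N_1^2}{p_2}\right)f_0=\frac{(p_1\theta_1^2+p_2\theta_2^2)\left[(p_1^2+p_2^2)\,g\right]}{(p_1p_2)^2}=0. \tag{16}$$

Put $P=p_1+p_2$ and $\tau=p_1p_2/P^2$, and let primes denote $\partial_P$. The numerator in (16) equals $P^3(c_0-c_1\tau+c_2\tau^2)$, where

$$c_0=4g+5Pg'+P^2g'',\qquad c_1=12g+20Pg'+5P^2g'',\qquad c_2=12Pg'+6P^2g''.$$

At fixed $P$ the variable $\tau$ fills $(0,\frac14]$, so all three coefficients vanish. But $24g=60c_0-18c_1+5c_2$. Hence $g\equiv0$, which contradicts the nonzero monophoton rate. $\square$

For a given ADD model, two weights in $U$ exclude all masses at once. Choose the first with $\langle b\rangle\ne0$, which fixes $\lambda$, and take the second from Result III. If $\langle b\rangle$ vanishes for all weights, one weight with $\langle a\rangle\neq0$ suffices.

*Both masses, and hadron colliders.* Suppose $\mathbf Q$ is measured from recoiling photons or jets. Let $\hat{\mathbf e}$ be a transverse unit vector perpendicular to $\mathbf Q$. Take $\mathbf h=\rho_1\rho_2W\hat{\mathbf e}$, with $W$ supported where both $\hat{\mathbf e}\cdot\mathbf n_i>0$. The right side of (13) vanishes, and

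$$b=W\left[\hat{\mathbf e}\cdot\mathbf p_1\,(1+x_2^2)+\hat{\mathbf e}\cdot\mathbf p_2\,(1+x_1^2)\right]$$

is positive in the window. So $E_*^2=\langle b\rangle/\langle a\rangle$, whatever the recoil distribution.

A second weight $\mathbf h'=\rho_1\rho_2W\mathbf Q$, with associated functions $a'$ and $b'$, then gives

$$m=E_*\,\frac{\big\langle Q^2\,W\,(1+x_1^2)(1+x_2^2)\big\rangle}{\langle b'\rangle-E_*^2\langle a'\rangle},\qquad m_\chi^2=m^2-2mE_*. \tag{17}$$

The averages run over $p_i>p_0$. The numerator is positive whenever the window contains recoiling events, and by (13) so is the denominator.

Sleptons carry no colour, so QCD changes only the distribution of their velocities and of the recoil. Equations (13) and (17) therefore hold to all orders in QCD and for any parton densities. This settles the slepton side of the question about gluon radiation raised in [2].

*Radiation.* If a recoil is present but ignored, (13) bounds the error. For the weights (9), $|N_1^2N_2^2\mathbf h|\le8W$ and $E_*\le m/2$. Hence $|\langle b\rangle-E_*^2\langle a\rangle|\le4\langle|\mathbf Q|\,W\rangle$.

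Radiation in a scalar decay preserves isotropy, so it acts on the lepton as a random rescaling $\ell\to t\ell$. We neglect its interference with radiation in production. For the exponentiated soft-photon spectrum $\nu(1-t)^{\nu-1}$, with $0<\nu<1$, averaging over $t$ applies $\Gamma(1+\nu)\,p^{-\nu}I^\nu$ to an observable. Here $I^\nu$ is the Riemann–Liouville integral from $p=0$.

This effect is undone exactly by replacing $O=a,b$ with $\partial_p^\nu(p^\nu O)/\Gamma(1+\nu)$ in each lepton. For the weights (9), the new functions still vanish below $p_0$ and outside the angular window.

*Limitations.*

- We have not simulated slepton widths, detector resolution or background subtraction.
- We do not claim better statistical precision than a likelihood fit with a correct production model. Narrow windows enlarge the derivatives in $a$, and hence its variance.
- Result II does not say how small $\varepsilon$ must be. At fixed cuts such as $R>0.2$, the guarantee is Result III, which proves that suitable weights exist but does not optimise them.
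- A mixture of $\tilde\mu_L$ and $\tilde\mu_R$ pairs with different masses still has $\Lambda>0$ for the weights (9), since $\Lambda$ is then a positive average of the two values of $E_*^{-2}$. Associated $\tilde e_L\tilde e_R$ production with unequal masses is not covered.

## Summary and conclusions

The sphericity feature of slepton pairs depends on the collision energy, and the known production-independent sum rules require full acceptance. The ratio $\Lambda$ has neither restriction. For sleptons it equals $1/E_*^2$ under arbitrary cuts, collinear ISR and beamstrahlung. For ADD it is negative at small lepton separation, and no constant value can hold throughout any open window. With a measured recoil, the same identity determines the slepton and neutralino masses from accepted events alone, at lepton and hadron colliders.
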